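\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Sig}{\Sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{{\boldsymbol a}}
\newcommand{\bp}{{\boldsymbol p}}
\newcommand{\CP}{{\mathcal P}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ima}{Im}

\begin{document}

\title{A direct proof of the recursive formula\\
for Welschinger invariants of small Del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Itenberg, Kharlamov and Shustin found a recursive formula for the purely
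real Welschinger invariants of the plane blown up at five or fewer points.
We prove this formula by writing rational curves as products of linear
factors and applying the implicit function theorem. No tropical geometry,
patchworking, degeneration formula or complex recursion is needed. We also
include short proofs of the positivity of the invariants and of their
logarithmic equivalence to Gromov-Witten invariants.
\end{abstract}

\tableofcontents

\section{Introduction}

The purely real Welschinger invariant $W(\Sig,D)$ of a real Del Pezzo
surface $\Sig$ is a signed count of the real rational curves of class $D$
through $-DK_\Sig-1$ generic real points \cite{We}. In
\cite[Theorem 6.3]{IKS}, Itenberg, Kharlamov and Shustin computed it by a
recursive formula of Caporaso-Harris type with positive coefficients. We
give a self-contained proof of their theorem (see Theorem \ref{main} in
section \ref{sec-rec}). It applies to the following surfaces:
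\begin{itemize}
\item the blow-ups $\PP^2_{q,s}$ of the real plane at $q$ generic real
points and $s$ generic conjugate pairs, where $q+2s\le5$;
\item the real quadrics having real points, blown up at no more than one
conjugate pair.
\end{itemize}
The restriction $s\le1$ of \cite{IKS} is not needed. From the formula we
recover its main application \cite[Theorem 7.1]{IKS}: for a real nef and
big class $D$, the invariant $W(\Sig,D)$ is positive, and both
$\log W(\Sig,nD)$ and $\log GW_0(\Sig,nD)$ are equal to
$(-DK_\Sig)\,n\log n+O(n)$ (see Theorem \ref{asym} in section
\ref{sec-pa}).

The original proof compares a tropical recursion with Vakil's complex
recursion \cite{Va1} by means of Shustin's patchworking of curves with
multiple points \cite{Sh}. The same authors later gave a non-tropical
treatment of surfaces of degree $\ge3$ and $\ge2$ \cite{IKS3,IKS2}. It takes
the degenerations of curves and their deformation theory from Shoval and
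Shustin \cite{SS}, and reads the signs from deformation patterns built of
Chebyshev polynomials. Brugall\'e \cite{Br} computed the invariants by floor
diagrams, using Li's degeneration formula and its real counterpart. These
later works cover more surfaces than we do, so our contribution is the
proof and not the statements.

As Caporaso and Harris \cite{CH} do, we move one point of the configuration
to a curve $E$. The hard step of this method is to find all curves close to
a reducible limit, together with their signs, and this is the step we
simplify. In toric coordinates a rational curve is a product of powers of
linear factors $u-u_\nu$, and the non-toric exceptional divisors only add
point conditions. The substitution $u_\nu=b_i+t_iw_\nu$ makes the equations
of the problem holomorphic and non-degenerate at $t=0$. Hence the curves
close to the limit correspond to the roots of the equations
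$\lambda_it_i^{k_i}=\eps$, where $\eps$ is the normal coordinate of the
moving point. The same product gives the signs: the $i$-th smoothed node
produces $0$ or $k_i-1$ solitary nodes, according to the sign of $t_i$.

Several ideas are borrowed, although we prove all that we use of them. The
count of zeros in Lemma \ref{generic} goes back to Zariski \cite{Za} (cf.
\cite{CH}). The list of limits, and the equations $t_i^{k_i}=\eps$ as a
local model over $\C$, are due to Caporaso, Harris and Vakil
\cite{CH,Va1,Va2}. Products of linear factors are the basis of Tyomkin's
short proof \cite{Ty} of the correspondence theorem for rational curves in
toric varieties. The cancellation for even $k_i$ is known from
\cite{Mi,IKS3}, and the lower bounds in section \ref{sec-pa} adapt arguments
of \cite{IKS3,IKS2}. Apart from textbook material, including the geometry of
Del Pezzo surfaces \cite[Chapter 8]{Do}, we rely on two results: the
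compactness of the space of genus zero stable maps of a given class with a
given number of marked points \cite{FP}, and Welschinger's theorem that
$W(\Sig,D)$ is well defined.

Section \ref{sec-curves} describes the curves to be counted and their
equations. Section \ref{sec-deg} finds their limits and the curves close to
each limit. Section \ref{sec-wel} computes the signs and proves the
recursive formula. Section \ref{sec-pa} treats positivity and asymptotics.

\section{Rational curves on Del Pezzo surfaces of degree 4}
\label{sec-curves}

\subsection{Families of curves}

Until section \ref{sec-rec}, we put $\Sig=\PP^2_{5-2s,s}$ and $K=K_\Sig$.
The sixteen $(-1)$-curves of $\Sig$ are called \emph{lines}. Fix any real
line $E$. It meets five disjoint lines $F_1,\dots,F_5$, and we may assume
that $F_5$ is real. Their contraction maps $\Sig$ to a plane and $E$ to a
conic. The pull-back of the hyperplane class is
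$$H=-K-E,$$
and the ten remaining lines are $G_{ij}=H-F_i-F_j$. Thus $H$ is nef,
$HE=2$, the $F_j$ are the only irreducible curves orthogonal to $H$, and
every irreducible curve $C$ with $CH\le2$ is smooth. Put
$E^\circ=E\setminus\bigcup F_j$.

By a \emph{map} we mean a non-constant morphism $f:\PP^1\to\Sig$ whose image
is not $E$. Its class is $f_*[\PP^1]$. Its \emph{contact points} are the
points of $f^*E$, and their \emph{orders} are their multiplicities in
$f^*E$.

Let $\Bbbk\subset\C$ be a countable algebraically closed field over which
$\Sig$ is defined. Points $p_1,\dots,p_N\in\Sig$ are \emph{generic} (over
$\Bbbk$) if $(p_1,\dots,p_N)$ lies on no proper $\Bbbk$-subvariety of
$\Sig^N$. A generic set can be extended by a point taken from any non-empty
open subset of $\R\Sig$.

\begin{lem}\label{generic}
Let $f$ be a map of class $D$. Suppose that its contact points are divided
into \emph{fixed} ones, which are mapped to $\Bbbk$-points of $E^\circ$, and
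$\sigma$ \emph{free} ones. Put $n=DH+\sigma-1$. If $f$ passes through
$N\ge0$ generic points $p_1,\dots,p_N$, then $N\le n$. If $N=n\ge1$, then
\begin{enumerate}
\item[(1)] only the fixed contact points are mapped to $\Bbbk$-points, and
outside $E$ the map $f$ is transversal to all lines;
\item[(2)] $f$ is an immersion, birational onto its image, and each $p_j$
has one preimage.
\end{enumerate}
\end{lem}

\begin{proof}
If $DH=0$, then $f$ covers some $F_j$ and $\sigma\ge1$. Hence $n\ge0$ in all
cases, and we may assume $N\ge1$.

Mark on $\PP^1$ the contact points, a preimage $u_j$ of each $p_j$, and any
further point that we wish to examine. In the variety of marked maps of
class $D$, let $V$ be the smallest $\Bbbk$-subvariety containing $f$. Every
closed condition over $\Bbbk$ satisfied by $f$ holds on all of $V$. The
evaluation $V\to\Sig^N$ is dominant. By generic smoothness, $V$ is smooth at
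$f$ and the evaluation is a submersion there.

To a first order deformation $\dot f$ of $f$ we associate the section
\begin{equation}\label{omega}
\omega=\dot f\wedge df=\dot x\,dy-\dot y\,dx
\end{equation}
of $f^*{\mathcal O}(-K)\otimes\Omega_{\PP^1}$, where $x,y$ are local
coordinates on $\Sig$. This bundle has degree $DH+DE-2$. The section is not
affected by reparameterizations, and so it vanishes at every marked point
whose image does not move. If the deformation preserves a contact of order
$k$ with a curve $\{y=0\}$, we can choose a local parameter $w$ with $y=w^k$
throughout the deformation. Then
\begin{equation}\label{contact}
\omega=k\,\dot x\,w^{k-1}dw
\end{equation}
vanishes to order at least $k-1$, and at least $k$ if the image of the point
does not move. Thus the contact points force $DE-\sigma$ zeros, and
\begin{equation}\label{zeros}
\text{a non-zero $\omega$ has exactly $n-1$ further zeros.}
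\end{equation}
Deform $f$ in $V$ so that $p_j$ moves transversally to the branch at $u_j$
and the other $p_i$ stay fixed. The resulting section $\omega_j$ is non-zero
and vanishes at all $u_i$, $i\ne j$. So $N\le n$.

Let $N=n$. Then $\omega_j$ has no other zeros. A point violating (1) would
give another zero, since the violation persists on $V$. This proves (1).

If $f$ were a multiple cover of a map $g$, then $g$ would have smaller
$H$-degree and at most $\sigma$ free contact points, contrary to the bound
just proved. So $f$ is birational, and (2) follows if $DH\le2$. Otherwise
$n\ge2$. A second preimage of $p_j$ would be an extra zero of $\omega_i$,
$i\ne j$. A zero of $df$ outside $f^{-1}(E)$ would be a common zero of all
the $\omega_j$, and there is none. In particular $\omega_j(u_j)\ne0$, so the
$\omega_j$ are linearly independent.

Finally, suppose that $df=0$ at a contact point. Then
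$\dot x=\dot x(0)+O(w^2)$ in (\ref{contact}). If the point is fixed,
$\omega_1$ has an extra zero there. If it is free, a non-zero combination of
$\omega_1$ and $\omega_2$ with $\dot x(0)=0$ has two further zeros there and
vanishes at $u_3,\dots,u_n$. Both conclusions contradict (\ref{zeros}).
\end{proof}

For a finitely supported sequence $\alpha=(\alpha_1,\alpha_2,\dots)$ of
non-negative integers, put $\|\alpha\|=\sum\alpha_k$ and
$I\alpha=\sum k\alpha_k$. Let $\theta_k$ be the $k$-th unit sequence. We call
$\alpha$ \emph{odd} if $\alpha_k=0$ for all even $k$.

A \emph{problem} $(D,\ba,\beta,\bp)$ of \emph{type} $(D,\alpha,\beta)$,
where $I\alpha+I\beta=DE$, is given by a divisor $\ba$ on $E^\circ$ with
$\alpha_k$ points of multiplicity $k$, all defined over $\Bbbk$, and a set
$\bp$ of
$$n=DH+\|\beta\|-1\ge0$$
generic points. A \emph{solution} is a map of class $D$, birational onto its
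image and taken up to reparameterization, which passes through $\bp$ and has
\begin{itemize}
\item one fixed contact point of order $k$ over each point of multiplicity
$k$ in $\ba$;
\item $\beta_k$ free contact points of order $k$, for each $k$.
\end{itemize}

\begin{rem}\label{rigid}
For $n=0$, solutions exist in two cases. Either $D=F_j$, $\alpha=0$ and
$\beta=\theta_1$, or $D$ is one of $H$, $H-F_j$, $G_{ij}$ and $\beta=0$. In
the second case we look for a straight line in the plane that cuts out a
given divisor of degree $2$ on the conic. In both cases the solution is
unique and smooth, and $DG_{ij}\le1$ for all $i,j$.
\end{rem}

\subsection{Equations}\label{sec-eq}

Contract $E$ and the four lines $G_j=G_{j5}$. The result is a real plane.
Let $g_j$ be the image of $G_j$, and take real homogeneous coordinates such
that the image of $E$ is $\{X_1=X_2=0\}$. Let $B_i\subset\Sig$ be the strict
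transform of $\{X_i=0\}$, and put
$$x=X_1/X_2,\qquad y=X_2/X_0 .$$
These are local coordinates along $E\setminus B_2$, and $E=\{y=0\}$ there.
We always work with finitely many solutions, none of them a $G_j$. We choose
the $X_i$ so generally that the $B_i$ avoid the $G_j$ and all the given
points, and that the solutions cross $B_0\cup B_1\cup B_2$ transversally, at
smooth points outside $E$.

The \emph{marked points} $u_\nu$ of a solution $f$ are the preimages of
$B_0,B_1,B_2,E,G_1,\dots,G_4$ and $\bp$. Let $v_\nu\in\Z^2$ be the pair of
orders of $x$ and $y$ at $u_\nu$. It equals $(0,-1)$, $(1,0)$, $(-1,1)$ over
$B_0$, $B_1$, $B_2$, it equals $(0,k)$ at a contact point of order $k$, and
it is zero otherwise. Writing $z^{(i,j)}=(z^i,z^j)\in(\C^*)^2$, we have in
the coordinates $x,y$
\begin{equation}\label{product}
f(u)=c\prod_\nu(u-u_\nu)^{v_\nu},\qquad c\in(\C^*)^2,\qquad
\sum_\nu v_\nu=0,
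\end{equation}
where a factor with $u_\nu=\infty$ is omitted. The unknowns $c$ and $u_\nu$
satisfy the system
\begin{equation}\label{system}
f(u_\nu)=g_j,\qquad f(u_\nu)=p_j,\qquad x(f(u_\nu))=x(a_j),
\end{equation}
where $u_\nu$ runs respectively over the $DG_j$ preimages of each $G_j$, the
preimages of the points $p_j\in\bp$, and the fixed contact points over the
points $a_j$ of $\ba$.

\begin{lem}\label{regular}
(1) System (\ref{system}) has three equations fewer than unknowns. At a
solution of the problem, the kernel of its linearization consists of the
infinitesimal reparameterizations. In particular, every problem has finitely
many solutions.

(2) If $n\ge1$, every non-constant map (\ref{product}) with distinct $u_\nu$
satisfying (\ref{system}) is a solution of the problem.
\end{lem}

\begin{proof}
(1) Put $\gamma=\sum DG_j$. There are $2\gamma+2n+\|\alpha\|$ equations.
Since $B_0+B_1+B_2=H+\sum G_j$, the number of marked points is
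$$(DH+\gamma)+\|\alpha\|+\|\beta\|+\gamma+n=2\gamma+2n+\|\alpha\|+1,$$
and $c$ gives two more unknowns.

By Lemma \ref{generic} and Remark \ref{rigid}, $f$ is an immersion
transversal to the $G_j$. So the branches of the plane curve at $g_j$ are
smooth. A vector of the kernel keeps each of them passing through $g_j$, and
hence defines a first order deformation $\dot f$ of the map to $\Sig$. Its
section (\ref{omega}) has the forced zeros and vanishes at the $n$ preimages
of $\bp$. By (\ref{zeros}) it is zero. Thus $\dot f=df(\eta)$ for a
holomorphic vector field $\eta$ on $\PP^1$. After subtracting this
reparameterization we have $\dot f=0$. Then $\dot u_\nu=0$, by
(\ref{product}) if $v_\nu\ne0$ and by (\ref{system}) if $v_\nu=0$, and
finally $\dot c=0$. So the solutions are isolated. They form a constructible
set, which is therefore finite.

(2) The map has the required plane degree and contact with $E$, and meets
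$G_j$ at least $DG_j$ times. Its class is therefore $D-\sum e_jG_j$ with
$e_j\ge0$. As $HG_j=1$ and the map passes through $n$ generic points, Lemma
\ref{generic} shows that all $e_j$ vanish and that the map is birational.
\end{proof}

\section{Degeneration and gluing}\label{sec-deg}

Fix $D,\ba,\beta$ with $n\ge1$, a $\Bbbk$-point $a\in E^\circ$ outside $\ba$,
and a set $\bp'$ of $n-1$ generic points. We study the problem
$$\CP(p)=(D,\ba,\beta,\bp'\cup\{p\})$$
as $p$ tends to $a$, the set $\bp'\cup\{p\}$ being generic. Let $A$ consist
of $a$ and the points of $\ba$.

\subsection{Limit curves}

By a \emph{limit} we mean a stable map of one of the following two kinds.
\begin{enumerate}
\item[(I)] A solution of $(D,\ba+ka,\beta-\theta_k,\bp')$, where
$\beta_k>0$.
\item[(II)] A \emph{comb}, that is, $E$ with \emph{teeth} $f_1,\dots,f_m$
attached. Here $f_i$ is a solution of a problem
$(D^{(i)},\ba^{(i)},\beta^{(i)},\bp^{(i)})$, attached to $E$ at one of its
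free contact points, of order $k_i$. We require that the $\ba^{(i)}$ are
restrictions of $\ba$ to disjoint sets, that
$$\sum D^{(i)}=D-E,\qquad \sum(\beta^{(i)}-\theta_{k_i})=\beta,\qquad
\coprod\bp^{(i)}=\bp',$$
and that no $F_j$ occurs twice among the teeth.
\end{enumerate}
There are finitely many limits, by Lemma \ref{regular}. We need the
following observation.
\begin{enumerate}
\item[$(*)$] Let $f_1,f_2$ solve problems with fixed points in $A$ and with
disjoint sets $\bp^{(1)},\bp^{(2)}\subset\bp'$, where
$\bp^{(1)}\ne\emptyset$. Then no free contact point of $f_1$ is mapped to
$A$, to a line $F_j$, or to the image of $f_2$.
\end{enumerate}
Indeed, $f_2$ is one of finitely many solutions, so its image is defined
over the algebraic closure of $\Bbbk(\bp^{(2)})$. It remains to apply Lemma
\ref{generic}(1) to $f_1$ over this field. In particular, the teeth of a comb
are attached at distinct points of $E\setminus A$.

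\begin{proposition}\label{limits}
Every sequence of solutions of $\CP(p)$, $p\to a$, regarded as stable maps
with the contact points marked, has a subsequence converging to a limit of
kind (I) or (II). The free contact points converge to distinct free contact
points of that solution in case (I), and of the teeth in case (II).
\end{proposition}

\begin{proof}
By compactness, a subsequence of the solutions $f$ converges to a stable map
$f_0:T\to\Sig$, where $T$ is a tree of rational curves. We use the argument
principle in the following form. Let $\Gamma$ be a line and $Z$ a connected
component of $f_0^{-1}(\Gamma)$. Then the number of points of $f^*\Gamma$
tending to $Z$ is
\begin{equation}\label{argument}
\Gamma\cdot f_{0*}[Z]+\sum\operatorname{ord}_z(f_0|_C)^*\Gamma,
\end{equation}
where the sum is over the components $C\not\subset Z$ of $T$ and the points
$z\in C\cap Z$.

\smallskip
\emph{Step 1: a dimension count.} Call the connected components of
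$f_0^{-1}(E)$ \emph{blocks}. A block is \emph{horizontal} if it is mapped
onto $E$, \emph{fixed} if it is mapped to a point of $A$, and \emph{free}
otherwise. Let there be $\sigma$ free blocks and $h$ horizontal ones, the
latter of total degree $e\ge h$ over $E$. By (\ref{argument}), each
non-horizontal block contains a marked point. For a free block or a block
over $a$, this point is a limit of free contact points. If $h=0$, there is a
block over $a$. Hence
$$\sigma\le\|\beta\|,\qquad \sigma-h\le\|\beta\|-1 .$$

Let $C_1,\dots,C_m$ be the components of $T$ which are neither contracted
nor mapped to $E$, and let $D^{(i)}$ be their classes. Declare a contact
point of $C_i$ fixed if it lies in a fixed block, and let $\sigma_i$ be the
number of the other, free, contact points. Consider the graph whose vertices
are the $C_i$ and the non-fixed blocks, and whose edges are the free contact
points. It is a forest, so $\sum\sigma_i\le m+\sigma+h-1$. By Lemma
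\ref{generic}, $C_i$ passes through at most $n_i=D^{(i)}H+\sigma_i-1$ points
of $\bp'$. Therefore
$$n-1\le\sum n_i\le DH-2e+\sigma+h-1\le DH+\|\beta\|-2=n-1 .$$
All these inequalities are equalities, which means the following.
\begin{itemize}
\item We have $e=h\le1$, and the graph is connected.
\item The set $\bp'$ is partitioned among the $C_i$, with $n_i$ points on
$C_i$.
\item The limits of the free contact points lie one in each free block and,
if $h=0$, one in the unique block over $a$. If $h=1$, there is no block over
$a$. Every other fixed block thus contains exactly one marked point, and
distinct fixed blocks have distinct images.
\end{itemize}
Since the graph is connected and $T$ is a tree, a fixed block meets only one
$C_i$. By (\ref{argument}), the order of contact there is that of the marked
point in the block. So each $C_i$ with $n_i>0$ solves a problem, by Lemma
\ref{generic}. If $n_i=0$, then either $C_i$ is a solution with $D^{(i)}H=1$
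and no free contact point, or it covers some $F_j$.

\smallskip
\emph{Step 2: the lines $F_j$.} Let $Z$ be a connected component of
$f_0^{-1}(F_j)$ of degree $d>0$ over $F_j$. No $C_l\not\subset Z$ meets $Z$.
Indeed, as the graph is connected, the path in $T$ from a component
$C_i\subset Z$ to $C_l$ enters $C_l$ at a free contact point, and this point
is not mapped to $F_j$ by $(*)$. So only the component of degree $1$ over
$E$ can contribute to the sum in (\ref{argument}), and we get $0\le-d+1$.
Thus $d=1$, and $Z$ contains the unique point of that component lying over
$F_j$. Consequently $F_j$ is covered at most once in total, by a component
meeting the horizontal block.

\smallskip
\emph{Step 3: conclusion.} By Step 2 and $(*)$, free contact points of
different $C_i$ have different images, and none is mapped to $A$. So each
free block meets just one $C_i$, with the order of its marked point.
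Connectedness of the graph gives $m=1$ if $h=0$, and shows that every $C_i$
meets the horizontal block if $h=1$. A maximal contracted subtree of $T$ now
carries at most two marked points and attaching nodes in total. By stability
there is no such subtree. Hence $f_0$ is of kind (I) if $h=0$, and of kind
(II) if $h=1$.
\end{proof}

\subsection{Gluing procedure}

Choose the coordinates of section \ref{sec-eq} for all the limits at once,
and write
$$a=(\xi_0,0),\qquad p=(\xi,\eps).$$
We say that a solution is \emph{close} to a limit if it lies in a fixed small
neighborhood of it. By Proposition \ref{limits}, for $p$ near enough to $a$,
each solution of $\CP(p)$ is close to exactly one limit.

\begin{proposition}\label{gluing}
Let $p$ be near enough to $a$.

(1) The solutions of $\CP(p)$ close to a limit of kind (I) correspond
bijectively to the small roots $t$ of an equation $\lambda(\xi,t)\,t^k=\eps$,
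where $\lambda$ is holomorphic and $\lambda(\xi_0,0)\ne0$.

(2) For each comb there are constants $\lambda_i\ne0$ such that the solutions
of $\CP(p)$ close to it correspond bijectively to the tuples
$t=(t_1,\dots,t_m)$ with
\begin{equation}\label{roots}
\lambda_i\,t_i^{k_i}=\eps,\qquad i=1,\dots,m .
\end{equation}
\end{proposition}

\begin{proof}
(1) Let $u_0$ be the contact point over $a$. It is the only preimage of $a$,
so the preimage of $p$ on a close solution is $u_0+t$ with $t$ small. Restrict
the system (\ref{system}) of the limit to a slice transversal to the
reparameterizations, and replace the equation $x(f(u_0))=\xi_0$ by
$x(f(u_0+t))=\xi$. By Lemma \ref{regular}(1) and the implicit function
theorem, the new system has a unique nearby solution, holomorphic in
$(\xi,t)$. For it, $y(f(u_0+t))=\lambda(\xi,t)t^k$ with
$\lambda(\xi_0,0)\ne0$. By Lemma \ref{regular}(2), it solves $\CP(p)$ with
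$f(u_0+t)=p$ exactly when this number is $\eps$. The solution determines
$t$, since $p$ has one preimage.

(2) \emph{The substitution.} Take the coordinate $u$ on $E$ for which
$x=\xi_0u/(u-1)$. The points $E\cap B_1$, $E\cap B_2$ and $a$ become $0$, $1$
and $\infty$. Let $S_0$ index the following marked points of $E$: the points
$0$ and $1$, with $v_\nu=(1,0)$ and $(-1,1)$, and the points of
$\ba-\sum\ba^{(i)}$, with $v_\nu=(0,k)$ at a point of multiplicity $k$. Let
the $i$-th tooth be attached at $u=b_i^0$.

On this tooth take a coordinate $w$ in which the attaching point is $\infty$
and the other marked points $w_\nu^0$, $\nu\in S_i$, have sum zero. Then
$$f_i(w)=c_i\prod_{\nu\in S_i}(w-w_\nu^0)^{v_\nu},\qquad
\sum_{\nu\in S_i}v_\nu=(0,-k_i).$$
Since $D=E+\sum D^{(i)}$, the set $S_0\cup\dots\cup S_m$ indexes exactly the
marked points required in $\CP(p)$, except the preimage of $p$. We put that
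preimage at $\infty$ and look for solutions in the form
\begin{equation}\label{glued}
f(u)=(\xi,\eps)\prod_\nu(u-u_\nu)^{v_\nu},\qquad
u_\nu=b_i+t_iw_\nu\quad(\nu\in S_i,\ i\ge1),\qquad
\sum_{\nu\in S_i}w_\nu=0 .
\end{equation}
The unknowns are the $b_i$, the $w_\nu$, and the $u_\nu$ with $\nu\in S_0$
other than $0$ and $1$. The parameters are $\xi$ and $t$. The \emph{base
point} is $\xi=\xi_0$, $t=0$, with the unknowns at their positions on the
comb. Substituting $u=b_i+t_iw$ gives
\begin{equation}\label{tooth}
f(b_i+t_iw)=(\xi,\eps t_i^{-k_i})\,\Phi_i(b_i+t_iw)
\prod_{\nu\in S_i}(w-w_\nu)^{v_\nu},\qquad
\Phi_i(u)=\prod_{\nu\notin S_i}(u-u_\nu)^{v_\nu}.
\end{equation}
The points $b_i^0$ differ from each other and from the marked points of $E$.
So $\Phi_i$ is holomorphic with values in $(\C^*)^2$ for $u$ near $b_i^0$ and
the other variables near the base point. At the base point the first
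coordinate of (\ref{glued}) is $\xi_0u/(u-1)$, whose value at $b_i^0$ is the
first coordinate of $c_i$. We can therefore define $\lambda_i$ by the equality
$c_i=(\xi_0,\lambda_i)\,\Phi_i(b_i^0)$ at the base point.

Write the equations (\ref{system}) for $\nu\in S_0$ using (\ref{glued}); they
do not involve $\eps$. Write those for $\nu\in S_i$ using (\ref{tooth}),
\emph{with $\eps t_i^{-k_i}$ replaced by $\lambda_i$}. The resulting system
is holomorphic near the base point and is satisfied there. By Lemma
\ref{regular}(1), the $i$-th tooth gives $|S_i|$ equations, so there are as
many equations as unknowns.

\emph{Non-degeneracy.} Take a vector in the kernel of the Jacobian with
respect to the unknowns at the base point. The equations for $\nu\in S_0$
read $\xi_0u_\nu/(u_\nu-1)=\mathrm{const}$, so $\dot u_\nu=0$. The equations
for $\nu\in S_i$ form the system (\ref{system}) of $f_i$, with leading
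coefficient $c=(\xi_0,\lambda_i)\Phi_i(b_i)$. By Lemma \ref{regular}(1), the
vector acts on $f_i$ as a reparameterization. This preserves $\infty$ and the
condition $\sum w_\nu=0$, so it is a scaling of $w$. A scaling does not move
$f_i(\infty)$, and hence all $\dot b_i$ vanish. At $t=0$ the coefficient $c$
depends only on $b_1,\dots,b_m$ and the $u_\nu$, $\nu\in S_0$, so $\dot c=0$.
But a scaling acts on the second coordinate of $c$ with weight $-k_i\ne0$.
Thus the scaling is trivial, and the vector is zero.

\emph{The bijection.} The implicit function theorem gives unique values of
the unknowns near the base point for each $(\xi,t)$ near $(\xi_0,0)$. If $t$
satisfies (\ref{roots}), then (\ref{glued}) solves $\CP(p)$ by Lemma
\ref{regular}(2). By (\ref{glued}) and (\ref{tooth}), this solution tends to
the comb as $p\to a$.

Conversely, let solutions $f$ tend to the comb. Their marked points tend to
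the marked points of the comb and to $a$, so we can normalize $u$ as above.
Convergence to the $i$-th tooth means that $f(b_i+\tau_iw)\to f_i(w)$ for
some $b_i\to b_i^0$ and $\tau_i\to0$. We may take for $b_i$ the barycenter of
the $u_\nu$, $\nu\in S_i$. Formula (\ref{tooth}) then gives
$\eps\tau_i^{-k_i}\to\lambda_i$. So there is a root $t_i$ of (\ref{roots})
with $t_i/\tau_i\to1$. For this $t$ the unknowns tend to the base point, and
$f$ is eventually the solution constructed above.

Finally, suppose that $t$ and $t'$ give the same solution for a sequence
$p\to a$. The two parameterizations coincide, because $\infty$ is the only
preimage of $p$, and $0,1$ are the only preimages of $B_1,B_2$ mapped near
$E$. So the barycenters $b_i$ coincide too. Along a subsequence,
$t_i'=\zeta_it_i$ with constant roots of unity $\zeta_i$, and (\ref{tooth})
gives $f_i(\zeta_iw)=f_i(w)$ in the limit. As $f_i$ is birational,
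$\zeta_i=1$.
\end{proof}

\section{Recursive formula for Welschinger invariants}\label{sec-wel}

\subsection{Welschinger invariants and signs}

Let $D$ be a real effective class on one of the surfaces listed in the
Introduction. The rational curves of class $D$ through $-DK_\Sig-1$ generic
real points are irreducible, nodal and finite in number. Give each real one
the sign $(-1)^{s(C)}$, where $s(C)$ counts its solitary nodes, that is, its
real nodes with two conjugate branches. Welschinger's theorem \cite{We} says
that the sum $W(\Sig,D)$ of these signs is independent of the points.

Let $f$ be a real immersion of $\PP^1$, birational onto its image. The open
upper half-plane meets $f^{-1}(\R\Sig)$ in finitely many points, since
$f(u)=f(\bar u)$ at each of them. Let $s(f)\in\Z/2$ be the sum of the local
intersection numbers of the half-plane with $\R\Sig$. The lower half-plane
gives the same sum. We call $(-1)^{s(f)}$ the \emph{sign} of $f$; for a nodal
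curve it is the Welschinger sign.

We use the following \emph{stability} of $s(f)$. Let $\Omega\subset\PP^1$ be
compact and conjugation invariant, and let no non-real point of
$\partial\Omega$ have a real image. Then the contribution of $\Omega$ to
$s(f)$ is unchanged by small real holomorphic perturbations of $f$ near
$\Omega$. Indeed, no intersection can appear near a real point of $\Omega$,
because the perturbed map is injective on a fixed disc around that point.

Suppose that $D$, $a$, $p$ and the points of $\ba$ and $\bp'$ are real. A real
solution of $\CP(p)$ is close to a real limit. In a real comb, a tooth with
$\bp^{(i)}\ne\emptyset$ is real and has a real attaching point, since no
other tooth passes through $\bp^{(i)}$. Every other tooth is a real line
$F_j$, or an imaginary line $F_j$ accompanied by its conjugate.

\begin{proposition}\label{signs}
For $p$ near enough to $a$, the sum of the signs of the real solutions of
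$\CP(p)$ close to a given real limit is equal to
\begin{enumerate}
\item[(1)] the sign of the limit, if it is of kind (I) with $k$ odd;
\item[(2)] the product of the signs of the real teeth, for a comb with all
$k_i$ odd;
\item[(3)] zero, for a comb with some $k_i$ even.
\end{enumerate}
\end{proposition}

\begin{proof}
Make all choices in the proof of Proposition \ref{gluing} compatibly with
conjugation. By uniqueness, its bijections commute with conjugation. In case
(1) there is one small real root $t$, and the claim follows from stability.

For a comb, the real solutions correspond to the tuples (\ref{roots}) in which
$t_i$ is real for each real tooth; an imaginary tooth has $k_i=1$ and offers
no choice. Fix a small $\rho>0$. Cut the $u$-sphere into the \emph{necks}
$|t_i|/\rho\le|u-b_i|\le\rho$, the discs inside them, and the remaining part.
On the remaining part $f$ tends to the embedding of $E$, so this part
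contributes nothing to $s(f)$. The disc of a real tooth contributes $s(f_i)$.
An imaginary $F_j$ is disjoint from its conjugate and so has no real point;
hence its disc and neck contribute nothing.

It remains to examine the neck of a real tooth. Drop the index $i$ and put
$z=u-b$, $z'=t/z$. The neck is $|z|,|z'|\le\rho$, and (\ref{tooth}) becomes
$$f=(\xi,\lambda z'^k)\,\Phi(b+z)\prod_{\nu\in S}(1-w_\nu z')^{v_\nu}.$$
Thus
$$x=x_0\,e^{\varphi(z)+\psi(z')},\qquad y=z'^k\,U(z,z'),\qquad
\varphi(0)=\psi(0)=0,$$
where $x_0\in\R^*$, the functions $\varphi,\psi,U$ are real and holomorphic
on a fixed bidisc, and $U$ has no zeros. All these data converge as $p\to a$.
In the limit, $z'=0$ gives a parameterization of $E$ and $z=0$ one of the
tooth. Both are immersions, so in the limit $\varphi'(0)\ne0$, and
$\psi'(0)\ne0$ if $k\ge2$.

If $k=1$, the map $(z,z')\mapsto(x,y)$ is injective on a fixed small bidisc,
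and the neck contributes nothing. Let $k\ge2$ and
$\kappa=\psi'(0)/\varphi'(0)$. Since $\Ima z'=-t\Ima z/|z|^2$, we have for
non-real $z$
$$\frac{\Ima(\varphi(z)+\psi(z'))}{\varphi'(0)\Ima z}
=1+O(\rho)-\frac{\kappa t}{|z|^2}\bigl(1+O(\rho)\bigr).$$
If $\kappa t<0$, then $x$ is not real at any non-real $z$, and the neck
contributes nothing. If $\kappa t>0$, put $z=\sqrt{\kappa t}\,\zeta$. For
non-real $\zeta$, the value $x$ can be real only if $1/2<|\zeta|<2$. Near this
annulus the pair $(\log(x/x_0),y)$, after multiplication of its entries by
real constants, tends to the immersion
$$\zeta\mapsto(\zeta+\zeta^{-1},\ \zeta^{-k}).$$
The upper half of this curve meets $\R^2$ transversally at the points
$\zeta=e^{\pi\sqrt{-1}\,j/k}$, $0<j<k$, and nowhere else. By stability, the
neck contributes $k-1$.

For odd $k$, equation (\ref{roots}) has one real root, and the neck
contributes an even number. For even $k$, it has either no real root or two
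opposite ones, whose contributions $0$ and $k-1$ have different parities. The
$t_i$ are chosen independently of each other, so (2) and (3) follow.
\end{proof}

\subsection{Recursive formula}\label{sec-rec}

Now let $\Sig=\PP^2_{q,s}$ with $q+2s\le5$. Write $L$ for the hyperplane
class and $E_1,\dots,E_{q+2s}$ for the exceptional curves, the conjugate pairs
being listed first. Let $E$ be a smooth real curve of class $L$, $L-E_3$ or
$L-E_3-E_4$, according as $q+2s\le2$, $q+2s=3$ or $q+2s\ge4$. Denote by
$\Pic^{re}_+(\Sig,E)$ the set of classes $D$ with $DE>0$ which contain a real
curve, reduced and irreducible over $\C$. Put
$$R(D,\beta)=-D(K_\Sig+E)+\|\beta\|-1 .$$

An \emph{ordinary triple} $(D,\alpha,\beta)$ consists of
$D\in\Pic^{re}_+(\Sig,E)$ and odd sequences $\alpha,\beta$ such that
$I\alpha+I\beta=DE$ and $R(D,\beta)\ge0$. Its \emph{rank} is $R(D,\beta)$. A
\emph{special triple} is $(F+\bar F,0,2\theta_1)$, where $F$ is an imaginary
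$(-1)$-curve meeting $E$. Its rank is $0$. For $s\le1$ the only special triple
is $(2L-E_1-E_2-2E_5,0,2\theta_1)$ on $\PP^2_{3,1}$. We write
$\alpha!=\prod\alpha_k!$ and
$$\binom{\alpha}{\alpha^{(1)},\dots,\alpha^{(m)}}
=\frac{\alpha!}{\alpha^{(1)}!\cdots\alpha^{(m)}!\,
(\alpha-\sum\alpha^{(i)})!}\ .$$

\begin{thm}\label{main}
There is a unique function $W_\Sig$ on triples with properties (1) and (2)
below, and it has property (3).

(1) $W_\Sig=1$ on all triples of rank $0$.

(2) For each triple $(D,\alpha,\beta)$ of rank $n>0$,
\begin{equation}\label{rec}
\begin{split}
W_\Sig(D,\alpha,\beta)={}&\sum_{k:\ \beta_k>0}
W_\Sig(D,\alpha+\theta_k,\beta-\theta_k)\\
&+\sum\frac1{m!}\binom{\alpha}{\alpha^{(1)},\dots,\alpha^{(m)}}
\frac{(n-1)!}{n_1!\cdots n_m!}
\prod_{i=1}^m\binom{\beta^{(i)}}{\widetilde\beta^{(i)}}
W_\Sig(D^{(i)},\alpha^{(i)},\beta^{(i)}).
\end{split}
\end{equation}
The second sum runs over $m\ge0$, over ordered $m$-tuples of triples
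$(D^{(i)},\alpha^{(i)},\beta^{(i)})$ of ranks $n_i$, and over sequences
$\widetilde\beta^{(i)}\le\beta^{(i)}$, subject to the following conditions:
\begin{itemize}
\item $\sum D^{(i)}=D-E$, $\ \sum\alpha^{(i)}\le\alpha$, and
$\sum(\beta^{(i)}-\widetilde\beta^{(i)})=\beta$;
\item $\|\widetilde\beta^{(i)}\|$ is $1$ for an ordinary triple and $2$ for a
special one;
\item no triple of rank $0$ occurs twice.
\end{itemize}

(3) $W(\Sig,D)=W_\Sig(D,0,(DE)\theta_1)$ for all $D\in\Pic^{re}_+(\Sig,E)$.
\end{thm}

\begin{rem}
For $s\le1$ this is \cite[Theorem 6.3]{IKS}. The factor $1/m!$ expresses the
factorization by permutations used there. In degree $4$, the ordinary triples
of rank $0$ are $(H,2\theta_1,0)$ and, for real $F_j$, the triples
$(F_j,0,\theta_1)$ and $(H-F_j,\theta_1,0)$. All have the value $1$ in
\cite{IKS} as well. The auxiliary numbers are introduced there tropically,
whereas we obtain them as counts of algebraic curves. The recursion
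determines them, so the numbers are the same.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
The conditions in (2) imply $\sum n_i=n-1$, which gives uniqueness.

\smallskip
\emph{The case $q+2s=5$.} For later use, we allow any real line $E$ and any
real effective class $D$ with $DE\ge0$. Fix an integer $M$ and consider the
finitely many such classes with $-DK\le M$. Pick distinct real points
$a_1,\dots,a_M\in E^\circ$, and let $\Bbbk$ contain their coordinates. Given
generic real points $p_1,\dots,p_M$, call a problem \emph{admissible} if, for
some set $J$ of indices, $\bp=\{p_j:j\in J\}$ and $\ba$ is supported in
$\{a_j:j\notin J\}$. Every type occurs, because $\|\alpha\|+n<M$.

We choose $p_1,p_2,\dots$ successively. Each $p_j$ is taken so near to $a_j$
that Propositions \ref{limits}, \ref{gluing} and \ref{signs} apply, with
$(p,a)=(p_j,a_j)$, to the finitely many admissible problems with $\max J=j$.
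The problems occurring in their limits are again admissible and have smaller
$n$.

First, \emph{all contact points of a real solution of an admissible problem
are real}. This is clear for fixed contact points and for $n=0$. For $n>0$, by
Proposition \ref{limits}, the free contact points are near distinct free
contact points of a real limit of kind (I) or of real teeth. (An imaginary
tooth has no contact point except the attaching one.) These points are real
by induction, so conjugation cannot exchange two contact points of the
solution.

For an admissible problem with odd $\alpha$ and $\beta$, consider the sum of
the signs of its real solutions. We show by induction on $n$ that it depends
only on the type; we denote it by $W_\Sig(D,\alpha,\beta)$. Together with the
value $1$ on special triples, this will be the required function. For $n=0$,
Remark \ref{rigid} gives the claim and property (1).

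For $n>0$, add up the contributions of the real limits given by Proposition
\ref{signs}. The limits of kind (I) have odd $k$ and give the first sum in
(\ref{rec}). A real comb contributes only if all $k_i$ are odd. Then the types
of its real teeth are ordinary triples, with
$\widetilde\beta^{(i)}=\theta_{k_i}$, and its pairs of imaginary teeth give
special triples. These $m$ objects are distinct, so they can be ordered in
$m!$ ways. The two multinomial coefficients count the distributions of $\ba$
and $\bp'$ among the teeth. The binomial coefficient counts the choices of the
attaching point on a real tooth, all of whose contact points are real; it is
$1$ for a special triple. The last condition in (2) says that no $F_j$ is
repeated. So the combs give the second sum. This proves (\ref{rec}) and
completes the induction.

By Lemma \ref{generic}, a rational curve of class $D$ through $-DK-1$ generic
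points has $DE$ distinct contact points. It therefore solves the problem of
type $(D,0,(DE)\theta_1)$, which proves (3).

\smallskip
\emph{The case $q+2s<5$.} Let $\pi:\Sig^*\to\Sig$ be the blow-up at generic
real points which supplies the missing $E_j$, the centers with $j=3,4$ being
taken on $E$. The strict transform $E^*$ of $E$ has class $L-E_3-E_4$.
Pull-back identifies the triples of $\Sig$ with those triples of $\Sig^*$ whose
class is orthogonal to the new $E_j$, and it preserves ranks. Put
$W_\Sig(D,\alpha,\beta)=W_{\Sig^*}(\pi^*D,\alpha,\beta)$. Then (1) is clear.
Property (3) holds because the curves counted by $W(\Sig,D)$ avoid the centers
of $\pi$.

Consider a term of the second sum of (\ref{rec}) for $\pi^*D$. For a new
$E_j$, the number $(\pi^*D-E^*)E_j$ is $-1$ if $j=3,4$, and $0$ otherwise. We
have $D^{(i)}E_j\ge0$ for all triples except $(E_j,0,\theta_1)$, $j=3,4$, and
such a triple occurs at most once. Hence it occurs exactly once for each new
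$j\in\{3,4\}$, and all the other triples come from $\Sig$. Deleting these
triples $(E_j,0,\theta_1)$ turns (\ref{rec}) for $\Sig^*$ into (\ref{rec}) for
$\Sig$.
\end{proof}

The quadrics are covered as well. Take a hyperboloid or an ellipsoid blown up
at $s\le1$ conjugate pairs. Blowing up one more real point gives
$\PP^2_{2,s}$ or $\PP^2_{0,s+1}$ respectively, and pull-back preserves the
invariants.

As an example, let $\Sig=\PP^2_{5-2s,s}$ and $D=-K=H+E$. Two applications of
(\ref{rec}) give
$$W(\Sig,-K)=2W_\Sig(H,0,2\theta_1)+W_\Sig(H,\theta_1,\theta_1)
+\sum_{F_j\ \mathrm{real}}W_\Sig(H-F_j,0,\theta_1)=8-2s,$$
in agreement with the values $8$ and $6$ found in \cite{IKS}.

\section{Positivity and asymptotics}\label{sec-pa}

Let $GW_0(\Sig,D)$ be the number of complex rational curves of class $D$
through $-DK_\Sig-1$ generic points.

\begin{thm}\label{asym}
Let $\Sig$ be one of the surfaces listed in the Introduction, and $D$ a real
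nef and big class. Then $W(\Sig,D)>0$, and
$$\log W(\Sig,nD)=(-DK_\Sig)\,n\log n+O(n),\qquad n\to\infty .$$
The same relation holds for $GW_0(\Sig,nD)$. In particular, the ratio of the
two logarithms tends to $1$.
\end{thm}

Blowing up real points, we may assume that $\Sig$ has degree $4$. We return
to the notation of section \ref{sec-curves} and write $W(D)=W(\Sig,D)$. The
idea of adapting $E$ to $D$ is taken from \cite{IKS3}, and that of splitting
the classes $nD-E$ in halves from \cite{IKS2}. The upper bound was first
proved in \cite{IKS5}; here it follows from Lemma \ref{regular}.

\begin{lem}\label{choice}
There is a real line $E$ such that $DF_j>0$ for all five lines $F_j$ meeting
$E$. For this line, $D-E$ is nef.
\end{lem}

\begin{proof}
Let $\mathcal Z$ be the set of lines orthogonal to $D$. It is conjugation
invariant, and its members are disjoint by the Hodge index theorem. In
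particular $|\mathcal Z|\le5$. A real member of $\mathcal Z$ has the required
property, so assume that there is none. Then $|\mathcal Z|\le4$.

Start with any real line $E$. If it fails, we may assume that $\mathcal Z$
contains $F_1$ and $F_2=\bar F_1$. If $F_5$ fails too, then $\mathcal Z$
contains a conjugate pair of lines meeting $F_5$ and disjoint from $F_1,F_2$.
This pair is $G_{35},G_{45}$. Then $G_{34}$ is real and disjoint from all four
members of $\mathcal Z$, so it has the required property.

For the line $E$ so chosen, $D-E$ is non-negative on all lines, and hence nef.
\end{proof}

\begin{proof}[Proof of Theorem \ref{asym}]
Take $E$ as in Lemma \ref{choice}. We proved (\ref{rec}) for this $E$,
including the case $DE=0$, and all its terms are non-negative by induction.
Put $\ell=-DK$. The Hodge index theorem gives $\ell\ge2$.

\smallskip
\emph{Positivity.} The term with $m=1$ gives
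\begin{equation}\label{one}
W(D)\ge(DE+1)\,W(D-E).
\end{equation}
If $D-E$ is big, we conclude by induction on $\ell$. Otherwise $D-E=kQ$, where
$Q$ is the fiber class of a conic bundle. We have $QE=1$, because $kQE=DE+1>0$
and $QE=2-QH\le1$. So $D=E+kQ$ has arithmetic genus $0$. The system $|D|$ is
base point free of dimension $\ell-1$, and its general member is a smooth
rational curve. Hence $W(D)=1$.

\smallskip
\emph{Lower bound.} For $n\ge2$ the class $nD-E$ is nef and big, so
$$c_n=\frac{W(nD-E)}{(n\ell-2)!}>0 .$$
For $n\ge4$, put $i=\lfloor n/2\rfloor$ and $j=n-i$. Apply (\ref{rec}) to
$W(nD-E)$ and keep the first sum, which has $\alpha=\theta_1$. Apply
(\ref{rec}) again, and keep the term with $m=2$, classes $iD-E$ and $jD-E$,
$\alpha^{(1)}=\alpha^{(2)}=0$, and all contacts of order $1$. We obtain
$$W(nD-E)\ge\frac12\binom{n\ell-4}{i\ell-2}W(iD-E)\,W(jD-E),
\qquad\text{whence}\qquad c_n\ge\frac{c_ic_j}{2\ell^2n^2}\ .$$
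Since $ij\ge n^2/5$, the numbers $c'_n=c_n/(50\ell^2n^2)$ satisfy
$c'_n\ge c'_ic'_j$. Choose $\delta>0$ with $c'_n\ge\delta^n$ for $n=2,3$. Then
this inequality holds for all $n\ge2$. By (\ref{one}) applied to $nD$,
$$\log W(nD)\ge\log W(nD-E)\ge\ell\,n\log n-O(n).$$

\smallskip
\emph{Upper bound.} Consider system (\ref{system}) for the type
$(nD,0,n(DE)\theta_1)$, $n\ge2$. It involves $r=n\ell-1\ge3$ generic points
and $\mu=O(n)$ marked points. Place the preimages of three generic points at
$0,1,\infty$ and clear denominators. We get $\mu-1$ equations of degree at
most $\mu+1$ in $\mu-1$ unknowns. The $\mu-r$ marked points not over $\bp$
form eight groups, lying over $B_0,B_1,B_2,E,G_1,\dots,G_4$, and they can be
permuted freely within each group. By Lemma \ref{regular}, each curve thus
gives at least $(\mu-r)!/8^\mu\ge\mu!/(\mu^r8^\mu)$ isolated roots. B\'ezout's
theorem yields
$$W(nD)\le GW_0(\Sig,nD)\le\mu^r\,\frac{8^\mu(\mu+1)^\mu}{\mu!}
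=\mu^re^{O(\mu)} .$$
The logarithm of the right-hand side is $\ell\,n\log n+O(n)$.
\end{proof}

\end{document}
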